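\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\SL{\mathrm{SL}_2(\C)}
\newcommand\Sl{\mathfrak{sl}_2(\C)}
\newcommand\Mb{\overline M}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\bf\Large Regular null curves in the special linear group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\noindent{\bf Abstract}\ \ Every open Riemann surface has a proper holomorphic null embedding into $\SL$. Alarc\'on and L\'arusson raised the corresponding question for regular maps of smooth affine curves. We show that the answer is affirmative in genus $0$ and negative in every other genus. More precisely, a compact Riemann surface of positive genus, punctured at any number of points in very general position, has no regular null immersion into $\SL$, proper or not. We also determine the topological types for which such immersions occur, and prove that a given affine curve has only finitely many nonflat ones with bounded pole orders, up to left and right translation. In particular, algebraic Runge approximation fails on every affine curve.

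\smallskip
\noindent{\bf Keywords}\ \ Affine curve, directed immersion, regular immersion, null curve, Bryant surface, Schwarzian derivative, Runge approximation

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\ \ Primary 53C42. Secondary 14H51, 30F30, 32E30, 32Q56, 53A10
}

\section{Introduction and main results}\label{sec:intro}

\noindent
Let $M=\Mb\setminus\{p_1,\ldots,p_k\}$, $k\ge1$, be a smooth affine curve, where $\Mb$ is a connected compact Riemann surface of genus $\gamma$. The points $p_j$ are the {\em ends} of $M$. A {\em regular null curve} in $\SL$ is a nonconstant holomorphic map $F:M\to\SL$, meromorphic at the ends, such that $\det dF=0$. It is a {\em null immersion} if $dF$ has no zeros. It is {\em flat} if the kernel of $dF$ is constant, which means that its image lies in a line. By Bryant's correspondence \cite{Br}, null immersions project to surfaces of constant mean curvature $1$ in the hyperbolic space $\SL/\mathrm{SU}(2)$. Null curves in the Lie algebra $\Sl\cong\C^3$ are defined by the same equation and give rise to minimal surfaces in $\mathbb R^3$.

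Regular null immersions into $\Sl$ are abundant. Proper ones exist on every affine curve and satisfy a Runge theorem with interpolation; see Alarc\'on and L\'opez \cite{ALo}. Alarc\'on and L\'arusson \cite{AL} traced this to the algebraic ellipticity of the null cone. In \cite[Example 1.6(c)]{AL} they recalled the question whether every open Riemann surface has a proper holomorphic null immersion or embedding into $\SL$ \cite[Problem 1]{AF}, and noted that its algebraic version was also open. The holomorphic question has since been answered affirmatively by Alarc\'on and Hidalgo, who also proved approximation theorems \cite{AH}.

This paper answers the algebraic question. We say that a property holds for a {\em very general} point of an irreducible variety if it holds outside a countable union of proper closed subvarieties.

\begin{theorem}\label{t:main}
\begin{enumerate}[{\rm (a)}]
\item Every smooth affine curve of genus $0$ has a proper regular null embedding into $\SL$.
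\item Let $\Mb$ be any compact Riemann surface of genus $\gamma\ge1$ and let $k\ge1$. For very general $(p_1,\ldots,p_k)\in\Mb^k$, every regular null curve $\Mb\setminus\{p_1,\ldots,p_k\}\to\SL$ is flat, and none is an immersion.
\item Let $\gamma\ge1$. If $k\le2$, then no affine curve of genus $\gamma$ with $k$ ends has a regular null immersion into $\SL$. If $k\ge3$, then some such curve has a proper one.
\end{enumerate}
\end{theorem}

The main assertion is (b), in which neither the number of ends nor the orders of the poles are restricted. It says that in positive genus the poles of a nonflat meromorphic null curve in $\SL$ always satisfy an algebraic relation, much as the zeros and poles of a function do by Abel's theorem.

Our second main result shows that regular null immersions are rigid even where they exist. The group $\SL\times\SL$ acts on them by $F\mapsto LFR^{-1}$.

\begin{theorem}\label{t:finite}
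Let $M$ be any smooth affine curve and let $N\ge1$. The nonflat regular null immersions $M\to\SL$ with poles of order at most $N$ form finitely many orbits of $\SL\times\SL$.
\end{theorem}

The following is a by-product of the first step of the proof.

\begin{corollary}\label{c:runge}
Let $K$ be a closed coordinate disc in a smooth affine curve $M$. There is a holomorphic null immersion of a neighbourhood of $K$ into $\SL$ that is not a uniform limit on $K$ of regular null curves $M\to\SL$.
\end{corollary}

\begin{remark}
(a) The punctured null cone in $\Sl$ is algebraically elliptic and very good in the sense of \cite{AL}. Thus the algebraic Oka principle of that paper does not pass from a Lie algebra to its group.

(b) Every compact Riemann surface has exceptional sets of ends. Indeed, after suitable puncturing it is a finite unbranched cover of an affine curve of genus $0$, and Theorem \ref{t:main}(a) then gives a proper null immersion.

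(c) The description of null curves by two Gauss maps and a Schwarzian derivative, recalled in Lemma \ref{l:basic}, is due to Bryant \cite{Br}, Umehara and Yamada \cite{UY}, and Small \cite{Sm}. Rational null curves with smooth ends were studied by Bohle and Peters \cite{BP}, and Bryant surfaces on a given Riemann surface by Pirola \cite{Pi}. The closest earlier nonexistence results that we know of come from the balancing formula of Rossman, Umehara, and Yamada \cite{RUY}, which excludes certain surfaces with a single end. Compare Proposition \ref{p:few}(a).

(d) To prove Theorem \ref{t:main}(b), we let the ends collide and take limits in the manner of the limit linear series of Eisenbud and Harris \cite{EH}. Positivity of the genus forces the Hopf differential on the resulting rational bubble to vanish at the node. We then show that this is incompatible with free motion of the ends. For this we use the fact, familiar from the Gaudin model (see Scherbak \cite{Sc}), that the residues of a rational Schwarzian are the derivatives of a master function.
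\end{remark}

We do not determine the exceptional set in Theorem \ref{t:main}(b), and our examples of positive genus are covering maps onto their images. This leaves the following question.

\begin{question}
For $\gamma\ge1$, what is the largest dimension of a family of affine curves of genus $\gamma$ with $k$ ends that have proper regular null embeddings into $\SL$?
\end{question}

Parts (a) and (c) of Theorem \ref{t:main} are proved in Section \ref{sec:few}, Theorem \ref{t:finite} and Corollary \ref{c:runge} in Section \ref{sec:limits}, and Theorem \ref{t:main}(b) in Section \ref{sec:general}.

\section{Curves of genus zero and curves with few ends}\label{sec:few}

\noindent
We first set up the Weierstrass data of a null curve. We then treat the cases that require no degeneration.

\subsection{The Hopf differential}
For a regular null curve $F:M\to\SL$, put $\Phi=F^{-1}dF$. For a regular null curve $X:M\to\Sl$, put $\Phi=dX$. In both cases $\Phi$ is a nonzero regular $1$-form with nilpotent values.

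If $F$ is flat, then $\Phi=E\eta$ for a constant nilpotent matrix $E$ and a scalar form $\eta$. Then $FE$ is constant, so
\begin{equation}\label{eq:flat}
F=L(I+fE)
\end{equation}
with $L\in\SL$ and $f$ a regular function on $M$.

For a nonflat curve in either target we can write
\begin{equation}\label{eq:Phi}
\Phi=\begin{pmatrix} g&-g^2\\ 1&-g\end{pmatrix}\omega,
\end{equation}
where the {\em Gauss map} $g$ is a nonconstant meromorphic function on $\Mb$ and $\omega\ne0$ is a regular $1$-form. The {\em Hopf differential} is the nonzero quadratic differential $Q=\omega\,dg$. Conjugating $\Phi$ by a constant matrix changes $g$ by a M\"obius transformation and leaves $Q$ unchanged.

We write $S(g)=\big((g_{tt}/g_t)_t-\frac12(g_{tt}/g_t)^2\big)dt^2$ for the Schwarzian derivative in a local coordinate $t$. The difference of two Schwarzians is independent of $t$. If $g$ has local degree $m$ at $t=0$, then
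\begin{equation}\label{eq:S}
S(g)=\Big(\frac{1-m^2}{2t^2}+O(t^{-1})\Big)dt^2,
\end{equation}
and $S(g)$ is holomorphic there if $m=1$.

\begin{lemma}\label{l:basic}
Let $F:M\to\SL$ be a nonflat regular null curve. Define meromorphic functions $y$ and $G$ by $U:=F\binom g1=y\binom G1$, and let a prime denote $d/dg$. Then
\begin{equation}\label{eq:F}
y^2G'=1,\qquad F=(U',\ U-gU'),\qquad U''=\frac{\omega}{dg}\,U,
\end{equation}
and
\begin{equation}\label{eq:Q}
2Q=S(g)-S(G).
\end{equation}
The differential $Q$ is holomorphic on $M$ and has at most double poles at the ends. If $F$ is an immersion, then on $M$ the divisor of $Q$ equals the ramification divisor of $g$, and also that of $G$.
\end{lemma}

\begin{proof}
Since $\Phi\binom g1=0$, we have $U'=F\binom10$. This gives the second formula in \eqref{eq:F}, and differentiating again gives the third. Also $\det(U,U')=-1$, so the line spanned by $U$ is not constant and $y^2G'=1$. As $G$ is a quotient of two solutions of $u''=(\omega/dg)u$, its Schwarzian with respect to $g$ is $-2\omega/dg$. The chain rule yields \eqref{eq:Q}, and the bound on the poles follows from \eqref{eq:S}.

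At a given point of $M$ we may assume that $g$ is finite. Then $Q=\omega\,dg$ is holomorphic there, and $dF$ vanishes if and only if $\omega$ does. Finally, since $Q$ is holomorphic on $M$, \eqref{eq:S} and \eqref{eq:Q} show that $g$ and $G$ have equal local degrees on $M$.
\end{proof}

Right translation of $F$ changes $g$ by a M\"obius transformation, and left translation does the same to $G$. By \eqref{eq:F}, the pair $(g,G)$ determines $F$ up to sign.

\subsection{Genus zero}
Here there is an explicit solution.

\begin{proof}[Proof of Theorem \ref{t:main}{\rm (a)}]
Let $M=\C\setminus\{a_1,\ldots,a_{k-1}\}$, with coordinate $t$. Put $P=\prod_j(t-a_j)^2$ and let $g$ be a polynomial with $g_t=PP_{tt}$. Define
\[
V=\frac1P\binom t1,\qquad U=\binom{tP_t-P}{P_t},\qquad F=(V,\ U-gV).
\]
Then $\det F=\det(V,U)=1$. With $\omega=-dt/P^2$, we have $dV=U\omega$ and $dU=V\,dg$, so $dF=(U,-gU)\,\omega$. Hence $F$ is a regular null immersion. It is injective because $t=F_{11}/F_{21}$.

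The entry $F_{21}$ has a pole at each $a_j$. If $k=1$, then $F_{11}=t$ has a pole at $\infty$. If $k\ge2$, then $n=\deg P\ge2$, and $F_{22}=P_t-g/P$ is asymptotic to $\frac{n^2}{2n-1}t^{n-1}$ at $\infty$. Thus $F$ is proper.
\end{proof}

\subsection{One or two ends}
The following lemma shows that some matrix coefficient of $F$ vanishes to high order at each end.

\begin{lemma}\label{l:end}
Let $F$ be as in Lemma \ref{l:basic} and let $p\in\Mb$. Translate $F$ so that $g(p)=G(p)=0$. Let $m$ and $\tilde m$ be the local degrees of $g$ and $G$ at $p$, and put $\nu=(m+\tilde m)/2$. Then $F_{12}$ is not identically zero, and
\[
\ord_pF_{12}\ge\nu,\qquad \ord_pF_{21}\ge-\nu,\qquad \ord_pF_{11}=-\ord_pF_{22}=\nu-m\in(-\nu,\nu).
\]
\end{lemma}

\begin{proof}
Since $y^2G'=1$, the components $U_1=yG$ and $U_2=y$ of $U$ have orders $\nu$ and $m-\nu$ at $p$. In a coordinate with $g=t^m$, the operator $g\,d/dg$ multiplies $t^a$ by $a/m$. The orders can now be read off from $F=(U',U-gU')$. Finally, $F_{12}'=-gU_1''$ is not identically zero by \eqref{eq:F}.
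\end{proof}

\begin{proposition}\label{p:few}
\begin{enumerate}[{\rm (a)}]
\item If $M$ has one end, then every regular null curve $M\to\SL$ is flat.
\item If $M$ has two ends and a nonflat regular null immersion into $\SL$, then $M$ has genus $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Otherwise, Lemma \ref{l:end} at the end gives a nonzero holomorphic function $F_{12}$ on $\Mb$ with a zero.

(b) For $j=1,2$, let $r_j$ be a vector spanning the line $g(p_j)\in\P^1$, let $\ell_j\ne0$ be a covector annihilating the line $G(p_j)$, and let $\nu_j$ be the number $\nu$ at $p_j$. By Lemma \ref{l:end}, the function $b_j=\ell_jFr_j$ is not identically zero and vanishes to order at least $\nu_j$ at $p_j$. By the same lemma at $p_2$, the pole of $b_1$ there has order at most $\nu_2$, with equality only if $g(p_1)\ne g(p_2)$ and $G(p_1)\ne G(p_2)$.

Hence $\nu_1\le\nu_2$, and by symmetry $\nu_1=\nu_2=\nu$. It follows that $b_1$ and $b_2$ have the divisors $\pm\nu(p_1-p_2)$, and that we may normalise $g(p_1)=G(p_1)=0$ and $g(p_2)=G(p_2)=\infty$. We can then take $b_1=F_{12}$ and $b_2=F_{21}$, so $F_{12}F_{21}$ is a constant $c\ne0$. Also $F_{11}F_{22}=1+c$, which is nonzero by Lemma \ref{l:end}. The equation $\det dF=0$ becomes
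\[
(1+c)(d\log F_{11})^2=c\,(d\log F_{12})^2.
\]
Thus $dF$ vanishes wherever $d\log F_{12}$ does. This form has simple poles at the two ends and no others, so it has $2\gamma$ zeros in $M$. Therefore $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm (c)}]
Let $k\le2$. By Proposition \ref{p:few}, a regular null immersion would be flat. The function $f:\Mb\to\P^1$ in \eqref{eq:flat} would then be ramified at no more than two points, forcing $\gamma=0$ by the Riemann--Hurwitz formula.

Let $k\ge3$. By part (a) of the theorem, it suffices to find a finite unbranched cover of $\C\setminus\{0,1\}$ of genus $\gamma$ with $k$ ends. For $k=3$, take $w^{2\gamma+1}=t(t-1)$. The preimage of $[0,1]$ in the compactified cover is a bicoloured graph with two vertices, whose complement is a disc. Attach $k-3$ pendant edges to this graph. By the Riemann existence theorem, the new graph comes from a cover of the same genus, with one end for each of the $k-1$ vertices and one for the face.
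\end{proof}

\section{Limits of regular null curves}\label{sec:limits}

\noindent
In this section we show that a degenerating family of null curves in $\SL$ leaves a null curve, in the group or in its Lie algebra, on each component of the limit. We then deduce Theorem \ref{t:finite}.

Null curves with a given bound on their pole orders form a constructible set, also when the ends vary. We shall use the standard fact that a punctured algebraic arc $s\mapsto a(s)$ in the image of a constructible set under an algebraic map can be lifted, after a substitution $s\mapsto s^n$, to an arc that is meromorphic at $s=0$.

Let $s:\mathcal C\to\Delta$ be a proper holomorphic map from a normal surface to a disc, with smooth connected fibres over $\Delta\setminus\{0\}$. Let $p_1,\ldots,p_k$ be disjoint sections through smooth points of the fibres. Let $Y$ be a smooth component of the central fibre along which $s$ vanishes to order $1$. Let $Y^\circ\ne Y$ be the complement in $Y$ of the sections and of the other components.

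\begin{lemma}\label{l:limit}
Let $F$ be a meromorphic matrix on $\mathcal C$, holomorphic away from the sections and the central fibre, whose restriction to each other fibre is a nonflat null curve in $\SL$. Let $Q$ be its fibrewise Hopf differential, let $e$ be the order of $Q$ along $Y$, and put $Q_Y=(s^{-e}Q)|_Y$. Then $e\ge0$, and $Q_Y$ is the Hopf differential of a nonflat regular null curve on $Y^\circ$, with values in $\SL$ if $e=0$ and in $\Sl$ if $e>0$. Moreover, $Q_Y$ has at most double poles where the sections meet $Y$.
\end{lemma}

\begin{proof}
Let $v$ denote the order along $Y$. All differentials are taken along the fibres, and we shrink $\Delta$ as needed.

Multiply $g$ by a power of $s$ so that $v(g)=0$. If $g|_Y$ is a constant $c$, replace $g$ by $(g-c)/s^a$, where $a=v(g-c)>0$. This lowers the nonnegative integer $v(dg)$, so after finitely many steps $g|_Y$ is nonconstant. Treat $G$ in the same way.

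These changes amount to replacing $F$ by $LFR$, where $L$ and $R$ are invertible matrices meromorphic in $s$, and they do not affect $Q$. With $\delta=\det(LR)$, the first formula in \eqref{eq:F} becomes $y^2G'=\delta$. Hence $v(\delta)$ is even, and after dividing by $\sqrt\delta$ we again have $\det F=1$. Now $g$, $G$, $dg$, and $y$ all have order $0$ along $Y$. By \eqref{eq:F}, $F$ has no pole along $Y$, so it is holomorphic near $Y^\circ$. By \eqref{eq:Phi},
\[
e=v(\omega)=v(\Phi)\ge0.
\]

If $e=0$, then $F|_Y$ is the required curve. Suppose that $e>0$. After a further left translation, $F=I$ along a local section through a point of $Y^\circ$. Since $dF=F\Phi$ is divisible by $s^e$ near that point, so is $F-I$. Thus $X=s^{-e}(F-I)|_Y$ is regular on $Y^\circ$ and satisfies $dX=(s^{-e}\Phi)|_Y$. This is a null curve in $\Sl$ with Gauss map $g|_Y$ and Hopf differential $Q_Y$.

Finally, near a point $p_j(0)\in Y$, the differential $s^{-e}Q$ has poles only along $p_j$, of order at most $2$ by Lemma \ref{l:basic}. This gives the last assertion.
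\end{proof}

Let $\mathcal Q$ denote the finite-dimensional space of quadratic differentials that are holomorphic on $M$ and have at most double poles at the ends.

\begin{proof}[Proof of Theorem \ref{t:finite}]
The Hopf differentials of the immersions in question form a constructible subset of $\mathcal Q$. If this set were infinite, it would contain an algebraic arc tending to infinity. Lifting the arc would give a family on $\mathcal C=\Mb\times\Delta$ with $e<0$, contrary to Lemma \ref{l:limit}. So only finitely many Hopf differentials occur.

The functions $g$ and $G$ are quotients of entries of $F^{-1}dF$ and $dF\,F^{-1}$, respectively, so their degrees are bounded in terms of $N$. By the last statement of Lemma \ref{l:basic}, there are therefore only finitely many possibilities for their ramification divisors on $\Mb$.

A given divisor $B$ is the ramification divisor of only finitely many maps $g:\Mb\to\P^1$ up to M\"obius transformations. Indeed, the bundle $\mathcal L=g^*\mathcal O(1)$ satisfies $\mathcal L^2\otimes K_{\Mb}\cong\mathcal O(B)$, which leaves finitely many choices for $\mathcal L$. For each of them, the Wronskian map
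\[
\mathrm{Gr}\big(2,H^0(\mathcal L)\big)\longrightarrow\P H^0(\mathcal L^2\otimes K_{\Mb})
\]
is an everywhere defined linear projection of the Pl\"ucker embedding, so it has finite fibres. Since $(g,G)$ determines $F$ up to sign, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:runge}]
Let $t$ be a coordinate on a slightly larger disc. Choose a nowhere-vanishing holomorphic $1$-form $\omega$ there such that $\omega\,dt$ is not the restriction of an element of $\mathcal Q$. Define $\Phi$ by \eqref{eq:Phi} with $g=t$, and solve $dF=F\Phi$ in $\SL$. Regular null curves converging to $F$ on $K$ would eventually be nonflat, and their Hopf differentials would converge to $\omega\,dt$ inside $K$. This is impossible because they lie in the finite-dimensional space $\mathcal Q$.
\end{proof}

\section{Curves with very general ends}\label{sec:general}

\noindent
We now prove Theorem \ref{t:main}(b). The main technical step concerns genus $0$. Note that a quadratic differential vanishes at $\infty\in\P^1$ if and only if it is $O(z^{-5})\,dz^2$ there.

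\begin{proposition}\label{p:sphere}
For very general $(z_1,\ldots,z_k)\in\C^k$, there is no nonflat regular null curve on $\C\setminus\{z_1,\ldots,z_k\}$, in $\SL$ or in $\Sl$, whose Hopf differential has at most double poles at the points $z_j$ and vanishes at $\infty$.
\end{proposition}

\begin{proof}
Suppose otherwise. Then, for one of the two targets and some bound on the pole orders, the constructible set of such curves dominates $\C^k$. Hence there is a holomorphic family of them, parametrised by $(z_1,\ldots,z_k)$ in an open ball $\Omega\subset\C^k$. Their Hopf differentials have the form
\begin{equation}\label{eq:pf}
Q=\sum_{j=1}^k\Big(\frac{\kappa_j}{(z-z_j)^2}+\frac{c_j}{z-z_j}\Big)dz^2 .
\end{equation}
After passing to a smaller ball, we may assume that the coefficients are holomorphic on $\Omega$, and that the degrees of the Gauss maps and their local degrees at the ends are constant. We may also assume that the finite zeros and poles of their derivatives have constant orders and depend holomorphically on the parameter, and that any two of these points or of the $z_j$ coincide either everywhere on $\Omega$ or nowhere. In each case we show that $Q=0$, which is a contradiction.

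\smallskip
\noindent{\em Case 1: the target is $\SL$.}
By \eqref{eq:S} and \eqref{eq:Q}, each $\kappa_j$ is constant. Write $g_z=\lambda\prod_a(z-x_a)^{n_a}$ with distinct points $x_a$. Then $g_{zz}/g_z=\sum_an_a/(z-x_a)$, so the finite poles of $S(g)/dz$ are among the $x_a$, with residues
\[
\rho_a=-\sum_{b\ne a}\frac{n_an_b}{x_a-x_b}.
\]
Therefore the $1$-form
\[
\sigma_g=\sum_a\rho_a\,dx_a=-\sum_{a<b}n_an_b\,d\log(x_a-x_b)
\]
on $\Omega$ is closed. So is the form $\sigma_G$ defined in the same way. By \eqref{eq:Q}, and since $Q$ has no poles other than the $z_j$,
\[
\sigma_g-\sigma_G=2\sum_jc_j\,dz_j.
\]
Thus $c_j=\partial W/\partial z_j$ for a holomorphic function $W$ on $\Omega$.

Consider the Virasoro operators
\[
T_n=\sum_{j=1}^k\Big(z_j^{n+1}\frac{\partial}{\partial z_j}+(n+1)\kappa_jz_j^n\Big),\qquad n\ge-1.
\]
Since the $\kappa_j$ are constant, $[T_1,T_n]=(n-1)T_{n+1}$. Expanding \eqref{eq:pf} at $\infty$ gives
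\[
Q=\sum_{n\ge-1}e^{-W}(T_ne^W)\,z^{-n-2}\,dz^2.
\]
As $Q$ vanishes at $\infty$, we have $T_ne^W=0$ for $-1\le n\le2$. The commutation relation then gives $T_ne^W=0$ for all $n$ by induction. Hence $Q=0$.

\smallskip
\noindent{\em Case 2: the target is $\Sl$.}
Fix a parameter in $\Omega$ and an index $i$, and let a dot denote $\partial/\partial z_i$ at that parameter. Consider the meromorphic $1$-form
\[
\theta=\dot g\,\omega=\frac{\dot g}{dg}\,Q
\]
on $\P^1$. It is unchanged when the family is conjugated by a constant matrix. So, to study $\theta$ at a given point, we may assume that $g$ vanishes there for the fixed parameter. It is then clear that $\theta$ is holomorphic away from the ends.

At an end, use the coordinate $w=z$, or $w=1/z$ at $\infty$. Let $w=a$ be the position of the end, so that $\dot a=1$ at $z_i$ and $\dot a=0$ at the other ends. Write $g=b+(w-a)^mh$, where $b$ depends only on the parameter and $h$ is holomorphic without zeros. At the fixed parameter $b=0$, so $\dot g=\dot b-\dot a\,g_w+\tilde h\,g$ with $\tilde h$ holomorphic. Hence
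\[
\theta=\dot b\,\omega-\dot a\,\frac{Q}{dw}+\tilde h\,g\omega.
\]
The forms $\omega$ and $g\omega$ are entries of $dX$, so they have no residues. The form $g\omega=(g/dg)Q$ has at most a simple pole, and therefore it has none. This shows that every $\kappa_j$ is zero. It also shows that the residue of $\theta$ is $-c_i$ at $z_i$ and $0$ elsewhere. By the residue theorem, $c_i=0$. As $i$ was arbitrary, $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm (b)}]
We first dispose of flat immersions. If the map \eqref{eq:flat} is an immersion, then the divisor of $df$ is a canonical divisor $\sum_jn_jp_j$ with some $n_j<0$. Since $\gamma\ge1$, the map $p\mapsto n[p]$ from $\Mb$ to its Picard group is nonconstant for $n\ne0$. So each of the countably many vectors $(n_j)$ confines the ends to a proper subvariety of $\Mb^k$.

Let $\Sigma_N\subset\Mb^k$ be the constructible set of tuples of distinct points whose complement carries a nonflat regular null curve in $\SL$ with poles of order at most $N$. It remains to show that $\Sigma_N$ is not Zariski dense. Suppose that it is, so that it contains a nonempty Zariski-open set. We proceed in three steps.

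\smallskip
\noindent{\em Step 1: collision of the ends.}
Choose $q\in\Mb$ and a meromorphic function $t$ with a simple zero at $q$. Near $(q,\ldots,q)$, the complement of $\Sigma_N$ lies in the zero set of a nonzero power series in $t(p_1),\ldots,t(p_k)$. Choose distinct numbers $z_1,\ldots,z_k$ at which the lowest homogeneous part of this series does not vanish and for which the conclusion of Proposition \ref{p:sphere} holds.

For small $s\ne0$, the points near $q$ with $t=sz_j$ form a tuple in $\Sigma_N$. Lifting this algebraic arc, we obtain $n\ge1$ and a family of nonflat regular null curves in $\SL$, meromorphic in $s$, with ends at $t=s^nz_j$.

Let $\mathcal C$ be the blow-up of $\Mb\times\Delta$ along the ideal $(t,s^n)$ at the point $(q,0)$. This surface is normal. Its central fibre is reduced and consists of $\Mb$ and a line $\P^1$ with coordinate $z=t/s^n$, the point $q$ being identified with $z=\infty$. The ends define disjoint sections, which meet $\P^1$ at the points $z_j$. Lemma \ref{l:limit} gives nonflat regular null curves on $\Mb\setminus\{q\}$ and on $\C\setminus\{z_1,\ldots,z_k\}$, with Hopf differentials $Q_{\Mb}$ and $Q_{\P^1}$.

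\smallskip
\noindent{\em Step 2: the limit on $\Mb$.}
By Proposition \ref{p:few}(a), the curve on $\Mb\setminus\{q\}$ cannot lie in $\SL$, so it is a curve $X$ in $\Sl$. Conjugate it so that its Gauss map $g$ vanishes at $q$, say to order $m\ge1$. Then $dX_{12}=-g^2Q_{\Mb}/dg$ is not zero, so $X_{12}$ is a nonconstant function whose only pole is $q$. Since $\gamma\ge1$, this pole has order at least $2$. Hence
\[
-3\ge\ord_q dX_{12}=\ord_qQ_{\Mb}+m+1,
\]
and consequently
\begin{equation}\label{eq:five}
\ord_qQ_{\Mb}\le-5.
\end{equation}

\smallskip
\noindent{\em Step 3: crossing the neck.}
Fix a small $\epsilon>0$ and a large $r>\max_j|z_j|$. For small $s\ne0$, the annulus $r|s|^n\le|t|\le\epsilon$ contains no ends. On it the Hopf differential has the form $h_s\,(dt/t)^2=h_s\,(dz/z)^2$, with $h_s$ holomorphic.

After division by suitable powers of $s$, the Hopf differential converges to $Q_{\Mb}$ on the outer circle and to $Q_{\P^1}$ on the inner circle as $s\to0$. For small $s$, the winding numbers of $h_s$ along these circles are therefore $\ord_qQ_{\Mb}+2$ and $-(\ord_\infty Q_{\P^1}+2)$. Their difference counts the zeros of $h_s$ in the annulus, so
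\[
\ord_qQ_{\Mb}+\ord_\infty Q_{\P^1}+4\ge0.
\]
By \eqref{eq:five}, $Q_{\P^1}$ vanishes at $\infty$. By Lemma \ref{l:limit}, it has at most double poles at the points $z_j$. This contradicts the choice of $z_1,\ldots,z_k$ and completes the proof.
\end{proof}

\end{document}
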